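\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ch}{\mathcal{C}}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the consistency of Cheeger cuts on $k$-NN graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia Trillos proved that optimal Cheeger cuts of the $k$-NN graph on $n$ random points in a Lipschitz domain of $\R^d$, $d\ge 3$, converge almost surely to optimal cuts of the domain when $\log n\ll k\ll n$. We give a short proof of this theorem, and of the $\Gamma$-convergence and compactness theorems behind it, which is valid in every dimension. We write the graph total variation exactly as a weighted $L^1$ norm of difference quotients, and pass to the limit by duality and dominated convergence. Only textbook facts are quoted.
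\end{abstract}

\maketitle

\noindent\textbf{\textit{Keywords:}} $k$-NN graph, Cheeger cut, graph total variation, Gamma-convergence, continuum limit.

\section{Introduction}

This paper concerns the behavior of balanced cuts of a $k$-nearest neighbor ($k$-NN) graph as the number of data points grows. Draw $n$ independent points from a measure $\nu$ with density $\rho$ on a domain $D\subseteq\R^d$, and link each point to the $k$ points closest to it. One can split the data into two clusters by finding a set of vertices $A$ that minimizes
\[
\frac{\text{number of edges between $A$ and $A^c$}}{\min\{|A|,|A^c|\}}.
\]
Garc\'ia Trillos \cite{GT} showed that this procedure is consistent when $d\ge3$ and $\log n\ll k\ll n$. Along subsequences, the optimal clusters converge to sets $A\subseteq D$ that minimize
\[
\frac{\int_{\partial A\cap D}\rho^{1-1/d}\,dS}{\min\{\nu(A),\nu(D\setminus A)\}},
\]
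and the rescaled minimum values converge as well. Our purpose is to prove this result by a short and elementary argument.

The proof in \cite{GT} has three substantial ingredients. The first is the estimate of \cite{GS15} for the $\infty$-transportation distance between $\nu$ and the empirical measure, which serves to compare the graph energy with nonlocal functionals of variable bandwidth. The second is the $\Gamma$-limit of those functionals. It is found by adapting a theorem of Ponce \cite{Ponce} on small balls, covering reduced boundaries by such balls with the help of De Giorgi's structure theorem, applying the coarea formula, and approximating $\rho$ from both sides by Lipschitz functions. The third is the compactness theorem of \cite{GS16} for $\veps$-graphs, whose proof extends functions across $\partial D$. The statement on Cheeger cuts then follows as in \cite{GSvBLB}. It is now known that the first ingredient can be replaced by counting points in small cells \cite{MP,CCS}. The simplest earlier route that we know of makes this replacement and keeps the rest.

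We also count points in cells, and we dispense with the other two ingredients. Instead of comparing the graph energy with a deterministic functional, we write it exactly as
\begin{equation}\label{eq:intro}
\iint w_n(x,z)\,\frac{|v(x+\veps_nz)-v(x)|}{\veps_n}\,dx\,dz,\qquad \veps_n=(k/n)^{1/d},
\end{equation}
where $v$ is a piecewise constant extension of the function on the graph. The random weight $w_n$ tends to $\rho(x)^2$ times the indicator of a fixed open set $\Omega=\{(x,z):|z|<r(x)\}$. The variable bandwidth, which is the main difficulty in \cite{GT}, now affects only the shape of $\Omega$. Testing \eqref{eq:intro} against smooth functions with compact support in $\Omega$ gives the liminf inequality, with the sharp constant and for all limit functions at once. The limsup inequality comes from dominated convergence. Compactness follows by averaging inside $D$ and applying Rellich's theorem. Near $\partial D$, where the two endpoints of an edge can have quite different $k$-NN radii, crude bounds on $w_n$ suffice.

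We close with the related literature and the sources of the tools used below. Limits of cuts along fixed surfaces were computed in \cite{MvLH}. For $\veps$-graphs, consistency of Cheeger cuts was studied in \cite{APP,GSvBLB,MP}, and rates on closed manifolds were obtained in \cite{GMT}. Binning at an intermediate scale is due to M\"uller and Penrose \cite{MP}, and Lemma~\ref{lem:cells} is essentially a lemma of Caroccia, Chambolle and Slep\v{c}ev \cite{CCS}. Calder and Garc\'ia Trillos \cite{CGT} used such an auxiliary density for the spectra of $k$-NN graphs. The variables $(x,z)$ are customary for nonlocal energies \cite{Gobbino,AABPT}, and on point clouds they have been combined with one-dimensional slicing \cite{CCS,AKT}. Moving a difference quotient onto a test function is classical; for nonlocal energies see \cite{BBM}. Compactness by smoothing goes back to Alberti and Bellettini \cite{AB}. On graphs it is used together with an extension operator in \cite{GS16,MvG}, whereas our version is close to that of Gan, Du and Shi \cite{GDS} for nonlocal Dirichlet energies. Thresholding of recovery sequences is used in \cite{GS16}, and the normalization of indicator functions in Section~\ref{sec:cheeger} follows \cite{GSvBLB}. Our contribution is to keep the random weight in \eqref{eq:intro} and to dualize in $x$ and $z$ together, after which these elementary tools are enough.

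\subsection{Outline}
Section~\ref{sec:setup} contains the assumptions, the three theorems, and the standard facts that we quote. All proofs are in Section~\ref{sec:proofs}.

\section{Set-up and main results}\label{sec:setup}

The following assumptions are in force throughout. The set $D\subseteq\R^d$, $d\ge1$, is open, bounded and connected, and has Lipschitz boundary. The probability measure $\nu$ on $D$ has a continuous density $\rho:D\to\R$ with
\[
0<\rho_{\min}\le\rho\le\rho_{\max}<\infty .
\]
The points $\x_1,\x_2,\dots$ are independent with law $\nu$, and the positive integers $k=k_n$ satisfy
\[
\frac{k_n}{\log n}\to\infty,\qquad \frac{k_n}{n}\to0 .
\]
Put $X_n:=\{\x_1,\dots,\x_n\}$, $\nu_n:=\frac1n\sum_{i\le n}\delta_{\x_i}$ and $\veps_n:=(k_n/n)^{1/d}$. Balls are open, and are empty if their radius is not positive. The letters $c,C$ denote positive constants, independent of $n$, that may change from line to line.

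For $p,q\in X_n$ let $J_n(p,q)=1$ if one of the two points is among the $k_n$ nearest neighbors of the other, and let $J_n(p,q)=0$ otherwise. Almost surely there are no repeated points and no ties between distances, and then
\begin{equation}\label{eq:edge}
J_n(p,q)=1\quad\Longleftrightarrow\quad \min_{y\in\{p,q\}}\nu_n\big(B(y,|p-q|)\big)\le\veps_n^d .
\end{equation}
The diagonal values play no role, and we set $J_n(p,p)=1$ in agreement with \eqref{eq:edge}.

\subsection{Graph total variation and its continuum counterpart}
The graph total variation of $u_n:X_n\to\R$ is
\[
GTV_n(u_n):=\frac{1}{n^2\veps_n^{d+1}}\sum_{i,j=1}^nJ_n(\x_i,\x_j)\,|u_n(\x_i)-u_n(\x_j)| .
\]
If $g$ is continuous on $D$ and lies between two positive constants, the weighted total variation of $u\in L^1(D)$ is
\[
TV(u;g):=\sup\Big\{\int_Du\divergence\zeta\,dx\ :\ \zeta\in C_c^\infty(D;\R^d),\ |\zeta|\le g\Big\}.
\]
It is finite exactly when $u\in BV(D)$. As a supremum of continuous functionals, it is lower semicontinuous on $L^1(D)$. Let $\alpha_d$ be the volume of the unit ball, and set
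\[
h:=\rho^{1-1/d},\qquad \sigma_\eta:=\int_{B(0,1)}|z_1|\,dz,\qquad \kappa:=\frac{\sigma_\eta}{\alpha_d^{1+1/d}},\qquad F(u):=\kappa\,TV(u;h).
\]
The discrete and continuum Cheeger problems are
\begin{align}
\Ch_n&:=\min_{\emptyset\ne A\subsetneq X_n}\frac{GTV_n(\one_A)}{\min\{\nu_n(A),1-\nu_n(A)\}},\label{eq:discrete}\\
\Ch&:=\inf_{A\subseteq D,\ 0<\nu(A)<1}\frac{TV(\one_A;h)}{\min\{\nu(A),1-\nu(A)\}}.\label{eq:continuum}
\end{align}

\subsection{Main results}
Functions on $X_n$ and on $D$ are compared in the $TL^1$ metric, which is recalled in Section~\ref{sec:prelim}. Convergence of sets means convergence of their indicator functions. For $d\ge3$ the next three theorems are the main results of \cite{GT}.

\begin{theorem}[Consistency]\label{thm:cheeger}
With probability one the following holds. The infimum \eqref{eq:continuum} is attained and $\Ch_n\to\kappa\,\Ch$. For any choice of minimizers $A_n^*$ of \eqref{eq:discrete}, each subsequence of $(A_n^*)$ has a further subsequence that converges in $TL^1$ to a minimizer of \eqref{eq:continuum}.
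\end{theorem}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
With probability one, $GTV_n$ $\Gamma$-converges to $F$ in $TL^1$. That is, for all $u\in L^1(D)$:
\begin{enumerate}[\upshape(a)]
\item if $u_n\to u$ in $TL^1$, then $\liminf_nGTV_n(u_n)\ge F(u)$;
\item there is a recovery sequence, namely $u_n\to u$ in $TL^1$ with $\limsup_nGTV_n(u_n)\le F(u)$.
\end{enumerate}
If $u$ is an indicator function, the $u_n$ in \textup{(b)} can be taken to be indicator functions. Hence the functionals restricted to indicator functions also $\Gamma$-converge.
\end{theorem}

\begin{theorem}[Compactness]\label{thm:compact}
With probability one, every sequence $u_n:X_n\to\R$ for which $\|u_n\|_{L^1(\nu_n)}$ and $GTV_n(u_n)$ are bounded is precompact in $TL^1$.
\end{theorem}

\begin{remark}
For $d=2$ the argument of \cite{GT} needs $k_n\gg(\log n)^{3/2}$. The improvement to $k_n\gg\log n$ comes from binning, as it does in \cite{MP,CCS,CGT}.
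\end{remark}

\subsection{Preliminaries}\label{sec:prelim}
Following \cite{GS16}, functions $u_n:X_n\to\R$ converge to $u\in L^1(D)$ in $TL^1$ if
\[
\inf_\pi\int_{D\times D}\big(|x-y|+|u(x)-u_n(y)|\big)\,d\pi(x,y)\to0,
\]
where $\pi$ ranges over the couplings of $\nu$ and $\nu_n$. In that case $\int u_n\,d\nu_n\to\int u\,d\nu$.

Beyond basic measure theory, we use only the following facts.
\begin{enumerate}[(F1)]
\item \emph{Chernoff's bound} \cite[Corollary 2.3]{JLR}. If $Z$ is binomial with mean $\lambda$ and $0<\theta\le1$, then $\mathbb P(|Z-\lambda|\ge\theta\lambda)\le2e^{-\theta^2\lambda/3}$.
\item \emph{Volume of balls.} There is $c_0>0$ such that $\nu(B(x,t))\ge c_0t^d$ for $x\in D$ and $0<t\le1$. This follows from the interior cone property of Lipschitz domains \cite[Chapter 4]{AF}.
\item \emph{Rellich's theorem} \cite[Theorem 6.3]{AF}. Bounded subsets of $W^{1,1}(D)$ are precompact in $L^1(D)$.
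\item \emph{Smooth approximation} (\cite[Theorem 3.9]{AFP} and \cite[Theorem 3.22]{AF}). For $u\in BV(D)$ there are $u^j\in C_c^\infty(\R^d)$ with $u^j\to u$ in $L^1(D)$ and $TV(u^j;1)\to TV(u;1)$.
\item \emph{Duality.} Let $\mu$ be a finite signed or vector measure on an open subset $O$ of a Euclidean space, and let $g>0$ be bounded and continuous on $O$. Then
\[
\int_Og\,d|\mu|=\sup\Big\{\int_O\psi\cdot d\mu\ :\ \psi\in C_c^\infty(O),\ |\psi|\le g\Big\}.
\]
This is \cite[Proposition 1.47]{AFP} for the measure $g\mu$, after mollifying the test functions. In particular $TV(u;g)=\int_Dg\,d|Du|$ for $u\in BV(D)$.
\end{enumerate}

\section{Proofs of the theorems}\label{sec:proofs}

Define
\[
r(x):=(\alpha_d\rho(x))^{-1/d},\qquad \Omega:=\{(x,z)\in D\times\R^d:|z|<r(x)\}.
\]
The set $\Omega$ is open and bounded. By scaling and rotation,
\begin{equation}\label{eq:constant}
\rho(x)^2\int_{|z|<r(x)}|z\cdot\xi|\,dz=\sigma_\eta\,\rho(x)^2r(x)^{d+1}|\xi|=\kappa\,h(x)|\xi|,\qquad\xi\in\R^d .
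\end{equation}
For $v:D\to\R$ and $(x,z)\in D\times\R^d$ put
\[
Q_nv(x,z):=\frac{v(x+\veps_nz)-v(x)}{\veps_n}\quad\text{if }x+\veps_nz\in D,
\]
and $Q_nv(x,z):=0$ otherwise. Unmarked double integrals are over $D\times\R^d$. The next proposition contains everything that we need to know about the random graph.

\begin{proposition}\label{prop:main}
With probability one there are, for all large $n$, Borel maps $T_n:D\to X_n$ with $\sup_x|T_n(x)-x|=o(\veps_n)$, and Borel weights $w_n\ge0$ on $D\times\R^d$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item $GTV_n(u_n)=\iint w_n\,|Q_n(u_n\circ T_n)|\,dx\,dz$ for all $u_n:X_n\to\R$.
\item There are constants $0<a<\inf_Dr$ and $b<\infty$ such that
\[
c\,\one_{\{|z|\le a\}}\le w_n(x,z)\le C\,\one_{\{|z|\le b\}}\qquad\text{whenever }x+\veps_nz\in D .
\]
\item $w_n(x,z)\to\rho(x)^2\one_\Omega(x,z)$ locally uniformly on $\{(x,z)\in D\times\R^d:|z|\ne r(x)\}$.
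\item $\|u_n\circ T_n\|_{L^1(D)}\le C\|u_n\|_{L^1(\nu_n)}$. Moreover, $u_n\to u$ in $TL^1$ if and only if $u_n\circ T_n\to u$ in $L^1(D)$.
\end{enumerate}
\end{proposition}

The maps $T_n$ come from the following lemma (compare \cite{CCS,CGT}), which is the only probabilistic step. Let $\theta_n:=(\log n/k_n)^{1/(d+3)}$, so that $\theta_n\to0$.

\begin{lemma}\label{lem:cells}
With probability one, for all large $n$ there are a probability density $\rho_n$ on $D$ and a Borel map $T_n:D\to X_n$ such that
\begin{equation}\label{eq:T}
(T_n)_\sharp(\rho_n\,dx)=\nu_n,\qquad|\rho_n-\rho|\le\theta_n\rho,\qquad|T_n(x)-x|\le\theta_n\veps_n .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=\theta_n\veps_n/2$, and fix a maximal subset of $D$ whose points are at mutual distance at least $\delta$. Partition $D$ into the Voronoi cells of this finite set, breaking ties by a fixed order. The cell $V$ with center $y$ satisfies $D\cap B(y,\delta/2)\subseteq V\subseteq B(y,\delta)$. Thus $\diam V\le\theta_n\veps_n$, and by (F2)
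\[
n\nu(V)\ge c\,\theta_n^dk_n=c\,\theta_n^{-3}\log n .
\]
In particular there are at most $n$ cells when $n$ is large. By (F1), the probability that some cell has $|\nu_n(V)-\nu(V)|>\theta_n\nu(V)$ is at most $2n^{1-c/\theta_n}$, which is summable. By the Borel--Cantelli lemma, almost surely there is no such cell for large $n$.

On each cell $V$ set $\rho_n:=\rho\,\nu_n(V)/\nu(V)$. Cut $V$ by parallel hyperplanes into $n\nu_n(V)\ge1$ pieces of equal $\nu$-measure, and let $T_n$ send these pieces to the sample points in $V$, one piece to each point. Every piece has mass $1/n$ under $\rho_n\,dx$, so \eqref{eq:T} holds.
\end{proof}

From now on we fix a realization for which \eqref{eq:edge} and \eqref{eq:T} hold, and take $n$ large. The remaining arguments are deterministic, and they apply equally along any subsequence of indices.

\begin{proof}[Proof of Proposition \ref{prop:main}]
If $x+\veps_nz\in D$, write $p=T_n(x)$ and $q=T_n(x+\veps_nz)$, and set
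\[
w_n(x,z):=J_n(p,q)\,\rho_n(x)\,\rho_n(x+\veps_nz).
\]
Otherwise set $w_n(x,z):=0$. By \eqref{eq:T},
\[
GTV_n(u_n)=\frac1{\veps_n^{d+1}}\int_D\int_DJ_n(T_nx,T_ny)\,|u_n(T_nx)-u_n(T_ny)|\,\rho_n(x)\rho_n(y)\,dy\,dx,
\]
and the substitution $y=x+\veps_nz$ gives (i).

For $y\in\{p,q\}$ let $N(y):=\veps_n^{-d}\nu_n(B(y,|p-q|))$. By \eqref{eq:edge}, $J_n(p,q)=1$ if both numbers $N(p),N(q)$ are at most $1$, and $J_n(p,q)=0$ if both exceed $1$. The distance $|p-q|$ differs from $\veps_n|z|$ by at most $2\theta_n\veps_n$, so \eqref{eq:T} gives
\begin{equation}\label{eq:count}
\frac{1-\theta_n}{\veps_n^d}\,\nu\big(B(y,\veps_n(|z|-3\theta_n))\big)\le N(y)\le\frac{1+\theta_n}{\veps_n^d}\,\nu\big(B(y,\veps_n(|z|+3\theta_n))\big).
\end{equation}
Choose $a,b>0$ with $2\rho_{\max}\alpha_d(2a)^d\le1$ and $\frac12c_0(b/2)^d>1$. Then $a<\inf_Dr$. For large $n$, \eqref{eq:count} and (F2) show that $N(y)\le1$ if $|z|\le a$, and that $N(y)>1$ if $|z|>b$. Since $\rho_{\min}/2\le\rho_n\le2\rho_{\max}$, this proves (ii).

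Now let $(x,z)$ range over a compact subset of $D\times\R^d$. The balls in \eqref{eq:count} lie within distance $O(\veps_n)$ of $x$. For large $n$ they therefore lie in a fixed compact subset of $D$, on which $\rho$ is uniformly continuous. Hence both bounds in \eqref{eq:count} tend uniformly to $\alpha_d\rho(x)|z|^d=(|z|/r(x))^d$. Likewise $\rho_n(x)\rho_n(x+\veps_nz)\to\rho(x)^2$ uniformly. This proves (iii).

The inequality in (iv) follows from \eqref{eq:T}. The equivalence is a variant of \cite[Proposition 3.12]{GS16} (see also \cite{CCS}), and we prove it directly. Call a sequence of probability measures $\pi_n$ on $D\times D$ \emph{admissible} if its first marginals are at most $2\nu$, its second marginals are $\nu_n$, and $\int|x-y|\,d\pi_n\to0$. Write $I_n(\pi_n):=\int|u(x)-u_n(y)|\,d\pi_n$. For an admissible sequence and a Lipschitz function $\phi$,
\[
\Big|I_n(\pi_n)-\|\phi-u_n\|_{L^1(\nu_n)}\Big|\le\int|u(x)-\phi(y)|\,d\pi_n\le2\|u-\phi\|_{L^1(\nu)}+o(1).
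\]
Lipschitz functions are dense in $L^1(\nu)$, so $I_n(\pi_n)-I_n(\pi_n')\to0$ for any two admissible sequences. The sequence $\gamma_n:=(\mathrm{Id},T_n)_\sharp(\rho_n\,dx)$ is admissible, and $I_n(\gamma_n)\to0$ means that $u_n\circ T_n\to u$ in $L^1(D)$. Convergence in $TL^1$ means that $I_n(\pi_n)\to0$ for some admissible sequence with first marginals equal to $\nu$. It remains to see that an admissible sequence with these marginals exists, and one is
\[
\frac{\gamma_n}{1+\theta_n}+\Big(\nu-\frac{\rho_n\,dx}{1+\theta_n}\Big)\otimes\nu_n ,
\]
because the second term is a nonnegative measure of mass at most $\theta_n$.
\end{proof}

For the rest of the paper we write $v_n:=u_n\circ T_n$. We also fix a radial function $\chi\in C_c^\infty(B(0,a))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,a/2)$. The labels (i)--(iv) refer to Proposition~\ref{prop:main}.

\begin{proof}[Proof of the liminf inequality in Theorem \ref{thm:gamma}]
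Let $u_n\to u$ in $TL^1$, so that $v_n\to u$ in $L^1(D)$. We may assume that $L:=\liminf_nGTV_n(u_n)$ is finite. Take $\psi\in C_c^\infty(\Omega)$ with $|\psi(x,z)|\le\rho(x)^2$, and extend it by zero. On its support we have $x+\veps_nz\in D$ for large $n$, and $|\psi|\le(1+o(1))w_n$ uniformly by (iii). Thus (i) and a translation in $x$ give
\[
(1+o(1))\,GTV_n(u_n)\ge\iint\psi\,Q_nv_n\,dx\,dz=\iint v_n(x)\,\frac{\psi(x-\veps_nz,z)-\psi(x,z)}{\veps_n}\,dx\,dz .
\]
The last quotient tends uniformly to $-z\cdot\nabla_x\psi$, and it vanishes for $z$ outside a fixed ball. Therefore
\begin{equation}\label{eq:dual}
L\ge-\iint u(x)\,z\cdot\nabla_x\psi(x,z)\,dx\,dz .
\end{equation}

First take $\psi(x,z)=-a^{-1}\rho_{\min}^2\,\chi(z)\,z\cdot\zeta(x)$, where $\zeta\in C_c^\infty(D;\R^d)$ and $|\zeta|\le1$. Since $\int\chi z_iz_j\,dz=\delta_{ij}\int\chi z_1^2\,dz$, inequality \eqref{eq:dual} reads $L\ge c\int_Du\divergence\zeta\,dx$, with $c$ independent of $\zeta$. So $u\in BV(D)$, and we can write $Du=\xi\,|Du|$ with $|\xi(x)|=1$.

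For general $\psi$, the right side of \eqref{eq:dual} now equals $\int_\Omega\psi\,d\mu$, where $\mu$ is the finite signed measure $(z\cdot\xi(x))\,d|Du|(x)\,dz$ on $\Omega$. Taking the supremum over $\psi$, and using (F5) and \eqref{eq:constant}, we obtain
\[
L\ge\int_D\rho(x)^2\int_{|z|<r(x)}|z\cdot\xi(x)|\,dz\,d|Du|(x)=\kappa\int_Dh\,d|Du|=F(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the limsup inequality in Theorem \ref{thm:gamma}]
\textbf{Step 1: smooth functions.} Let $u\in C_c^\infty(\R^d)$ and $u_n:=u|_{X_n}$. Then $\sup_D|v_n-u|=o(\veps_n)$, so $Q_nv_n-Q_nu\to0$ uniformly. Hence $Q_nv_n(x,z)\to z\cdot\nabla u(x)$ pointwise, and $Q_nv_n$ is uniformly bounded for $|z|\le b$. The set $\{|z|=r(x)\}$ has measure zero. By (i)--(iii), dominated convergence and \eqref{eq:constant},
\[
GTV_n(u_n)\to\iint_\Omega\rho(x)^2\,|z\cdot\nabla u(x)|\,dx\,dz=F(u).
\]

\textbf{Step 2: general functions.} For $u\in L^1(D)$ there are $u^j\in C_c^\infty(\R^d)$ with $u^j\to u$ in $L^1(D)$ and $\limsup_jF(u^j)\le F(u)$. If $F(u)=\infty$, any approximating sequence will do. Otherwise take $u^j$ from (F4) and a constant $M>\sup h$. Lower semicontinuity of $TV(\cdot\,;M-h)$ gives
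\[
\limsup_jTV(u^j;h)=M\,TV(u;1)-\liminf_jTV(u^j;M-h)\le TV(u;h).
\]
By Step 1 we can let $j=j(n)\to\infty$ so slowly that
\[
\|u^{j(n)}\circ T_n-u^{j(n)}\|_{L^1(D)}+\big|GTV_n(u^{j(n)}|_{X_n})-F(u^{j(n)})\big|\to0 .
\]
By (iv), $u_n:=u^{j(n)}|_{X_n}$ is a recovery sequence for $u$.

\textbf{Step 3: indicator functions.} Let $u_n$ be a recovery sequence for $\one_A$. Choose $\tau_n\in(0,\frac12)$ with $\tau_n\to0$ and $\|v_n-\one_A\|_{L^1(D)}=o(\tau_n)$. The identity $|s-s'|=\int_\R|\one_{\{s>t\}}-\one_{\{s'>t\}}|\,dt$ shows that $GTV_n(u_n)=\int_\R GTV_n(\one_{\{u_n>t\}})\,dt$. So for some $t_n\in[\tau_n,1-\tau_n]$ the set $A_n:=\{u_n>t_n\}$ satisfies
\[
GTV_n(\one_{A_n})\le\frac{GTV_n(u_n)}{1-2\tau_n}.
\]
Moreover $|\one_{A_n}\circ T_n-\one_A|\le|v_n-\one_A|/\tau_n$ pointwise. By (iv), $\one_{A_n}$ is a recovery sequence for $\one_A$.
\end{proof}

\subsection{Proof of compactness}
\begin{proof}[Proof of Theorem \ref{thm:compact}]
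For $x,y\in D$ let
\[
K_n(x,y):=\frac{\chi((y-x)/\veps_n)}{\int_D\chi((y'-x)/\veps_n)\,dy'},\qquad \bar v_n(x):=\int_DK_n(x,y)\,v_n(y)\,dy .
\]
The denominator is smooth in $x$. It is at least $c\veps_n^d$ on all of $D$ by (F2), and its gradient is bounded by $C\veps_n^{d-1}$. Hence $\bar v_n$ is smooth and
\[
K_n(x,y)+\veps_n|\nabla_xK_n(x,y)|\le C\veps_n^{-d}\,\one_{\{|y-x|\le a\veps_n\}} .
\]
Since $\int_DK_n\,dy=1$, and therefore $\int_D\nabla_xK_n\,dy=0$, we have
\[
\bar v_n(x)-v_n(x)=\int_DK_n\,\big(v_n(y)-v_n(x)\big)\,dy,\qquad\nabla\bar v_n(x)=\int_D\nabla_xK_n\,\big(v_n(y)-v_n(x)\big)\,dy .
\]
Take absolute values, integrate over $x\in D$, and substitute $y=x+\veps_nz$. By (i) and (ii),
\[
\frac{\|\bar v_n-v_n\|_{L^1(D)}}{\veps_n}+\|\nabla\bar v_n\|_{L^1(D)}\le C\iint\one_{\{|z|\le a\}}\,|Q_nv_n|\,dx\,dz\le C\,GTV_n(u_n).
\]
By (iv), $(v_n)$ is bounded in $L^1(D)$. So $(\bar v_n)$ is bounded in $W^{1,1}(D)$, and $\bar v_n-v_n\to0$ in $L^1(D)$. By (F3), $(v_n)$ is precompact in $L^1(D)$, and by (iv), $(u_n)$ is precompact in $TL^1$.
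\end{proof}

\subsection{Proof of consistency}\label{sec:cheeger}
\begin{proof}[Proof of Theorem \ref{thm:cheeger}]
Let $0<\nu(A)<1$. A recovery sequence $\one_{A_n}$ for $\one_A$ satisfies $\nu_n(A_n)\to\nu(A)$. Using $A_n$ as a competitor in \eqref{eq:discrete}, and then taking the infimum over $A$, gives
\begin{equation}\label{eq:upper}
\limsup_n\Ch_n\le\kappa\,\Ch .
\end{equation}
Here $\Ch<\infty$, as one sees by taking $A$ to be a small ball.

Now let $A_n$ be either $A_n^*$ or its complement, chosen so that $m_n:=\nu_n(A_n)\le\frac12$, and put $u_n:=\one_{A_n}/m_n$. Then $\|u_n\|_{L^1(\nu_n)}=1$ and $GTV_n(u_n)=\Ch_n$. By \eqref{eq:upper} and Theorem~\ref{thm:compact}, any subsequence has a further subsequence along which $u_n\to u$ in $TL^1$ and $m_n\to m\in[0,\frac12]$. We may also arrange that $A_n=A_n^*$ either for all of its terms or for none. Along it, $v_n\to u$ in $L^1(D)$ and $\int u\,d\nu=1$.

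By (iv), $v_n$ vanishes outside a set of measure at most $Cm_n$. Since $u\ne0$, this forces $m>0$. The indicator functions $\one_{A_n}\circ T_n=m_nv_n$ converge in $L^1(D)$ to $mu$. Hence $mu=\one_A$ for a set $A$ with $\nu(A)=m\in(0,\frac12]$, and $A_n\to A$ in $TL^1$. The liminf inequality and \eqref{eq:upper} give, along the subsequence,
\[
\kappa\,\Ch\le\frac{F(\one_A)}{m}=F(u)\le\liminf\Ch_n\le\limsup\Ch_n\le\kappa\,\Ch .
\]
So $A$ and $D\setminus A$ minimize \eqref{eq:continuum}, the sets $A_n^*$ converge to one of them, and $\Ch_n\to\kappa\,\Ch$ along this subsequence. Since the initial subsequence was arbitrary, the whole sequence $\Ch_n$ converges to $\kappa\,\Ch$.
\end{proof}

\begin{remark}
The edge rule was used only when $N(p)$ and $N(q)$ are both at most $1$ or both larger than $1$. The three theorems therefore also hold for the mutual $k$-NN graph, in which the minimum in \eqref{eq:edge} is replaced by a maximum, and for every graph between the two.
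\end{remark}

\end{document}
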